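\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{The Randomized Competitive Ratio of\\ Online Matching with Size-based Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the randomized competitive ratio of Min-cost Perfect Matching with Size-based Delays (MPMD-Size), a problem of Deryckere and Umboh (APPROX 2023).
In this problem, $m$ requests arrive over time at $n$ points of a metric space and must be matched in pairs.
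A pair costs the distance between its requests, and every time step costs a non-decreasing function of the number of pending requests.
Gan, Sun, and Umboh (2026) proved that the ratio is $\Omega(n)$ and $O(n^2)$ on every metric space.
We close this gap with an $O(n)$-competitive algorithm, which does not need to know the metric space or $n$ in advance.
Like Kawase and Nakayoshi, we sort the offline algorithms by residue and keep cost counters for the classes.
The new ingredient is to write a residue as a sum of digits, each with its own counters.
We also show that the ratio is polynomial in the number of requests: it is $\Omega(m^{1/3})$ and $O(\sqrt{m}\log^{3/2}m)$.
\end{abstract}

\section{Introduction}

Consider a platform that pairs up users as they arrive, such as the players of a two-person game.
Dissimilar users make a poor pair, so it can pay to keep a user waiting for a better partner.
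The usual model charges every user for its own waiting time.
An operator, however, is often charged for the length of the queue.
A lobby may have limited capacity, or a service agreement may impose a fine whenever too many users are waiting, and these limits may change without notice.

Deryckere and Umboh~\cite{DU23} modeled this situation as \emph{Min-cost Perfect Matching with Size-based Delays (MPMD-Size)}.
Requests arrive at the points of a metric space, and matching two of them costs their distance.
In each time step, the algorithm also pays a non-decreasing function of the number of pending requests.
This function varies with time, and its future values are unknown.

Gan, Sun, and Umboh~\cite{GSU26} showed that the deterministic competitive ratio on $n$ points is $\Theta(2^n)$.
For randomized algorithms, they proved a lower bound of $\Omega(n)$ and an upper bound of $O(n^2)$ on every metric space.
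The quadratic bound is a natural barrier.
The problem can be encoded as a metrical task system with $N=2^{n-1}$ states, and the general bound of $O(\log^2 N)$ for such systems~\cite{BCLL21} cannot be improved~\cite{BCR23}.
A better algorithm therefore has to use the structure of matchings.

\subsection{Our Results}

Our main result is an $O(n)$-competitive randomized algorithm for every metric space (Theorem~\ref{thm:main}).
Hence, the randomized competitive ratio of MPMD-Size is $\Theta(n)$ on every metric space with $n$ points.
The algorithm learns the metric space online, so $n$ may be taken to be the number of points that receive a request.
We do not restrict computation, and the running time is exponential.

Our method resembles the one that Kawase and Nakayoshi~\cite{KN24} developed for forming groups of size $k$ at a single location.
They sort the offline algorithms by a residue modulo $k$ and keep one cost counter per residue.
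Each time their algorithm changes its own residue, the change is paid for by progress on the counters: either many counters become large, or the smallest ones go up.

In MPMD-Size, the residue is a vector of parities, and different changes of this vector have very different prices.
We therefore write the residue as a sum of \emph{digits}, each of which can be changed at a fixed price, and keep a family of counters for every digit.
Each change of a digit is paid for by a rise in the average or in the (randomly perturbed) minimum of its counters.
The contributions of the digits to the competitive ratio add up, and we design the digits so that the sum is $O(n)$.

We also study the ratio as a function of the number $m$ of requests, which is the parameter used by Deryckere and Umboh.
Their upper bound is $O(m^4)$, and the bound of~\cite{GSU26} gives $O(m^2)$ when applied to the set of requested points.
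We improve this to $O(\sqrt m\log^{3/2}m)$ (Theorem~\ref{thm:upper_m}).
We also prove a lower bound of $\Omega(m^{1/3})$ (Theorem~\ref{thm:lower_m}), and we know of no earlier lower bound that is polynomial in $m$.
The exact exponent of $m$ remains open.
Table~\ref{tbl:results} lists the bounds.

\begin{table}[htbp]
\caption{Randomized competitive ratios for MPMD-Size}\label{tbl:results}
\centering
\begin{tabular}{cc|cc}
\toprule
\textbf{Parameter} & \textbf{Bound} & \textbf{Previous work} & \textbf{This paper}\\
\midrule
$n$ points & upper & $O(n^2)$~\cite{GSU26} & $O(n)$ (Theorem~\ref{thm:main})\\
 & lower & $\Omega(n)$~\cite{GSU26} & \\
\midrule
$m$ requests & upper & $O(m^4)$~\cite{DU23}, $O(m^2)$ via~\cite{GSU26} & $O(\sqrt m\log^{3/2}m)$ (Theorem~\ref{thm:upper_m})\\
 & lower & & $\Omega(m^{1/3})$ (Theorem~\ref{thm:lower_m})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

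Emek et al.~\cite{EKW16} introduced matching with delays, with each request paying its waiting time.
For that problem, Azar et al.~\cite{ACK17} gave an $O(\log n)$-competitive randomized algorithm, and Ashlagi et al.~\cite{AAC17} proved a lower bound of $\Omega(\log n/\log\log n)$.
Dufay and Wattenhofer~\cite{DW26} obtained a deterministic ratio of $O(\log^5m)$, which Ahmadian et al.~\cite{ACKPZ26} and Kuo~\cite{Kuo26} reduced to $O(\log m)$.
Convex~\cite{LPWW18,GSU26}, concave~\cite{ARV21,DU23}, and noncrossing~\cite{AGLSU26} delays have also been studied.

In the problem of Kawase and Nakayoshi~\cite{KN24}, the delay is linear, and it is the cost of a group that depends on a size.
When exactly the multiples of $k$ are free, they showed that the deterministic ratio is $\Theta(\log k/\log\log k)$.
Their model has no distances and no size-based delays.
Our lower bound resembles theirs, in which a set of cheap offline residues shrinks over many rounds while the online algorithm keeps paying.

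Metrical task systems are due to Borodin et al.~\cite{BLS92}, who proved a logarithmic ratio on uniform metrics.
Deryckere and Umboh~\cite{DU23} first reduced MPMD-Size to such a system, and the encoding with $2^{n-1}$ states is from~\cite{GSU26}.
Lemma~\ref{lem:reduction} is a form of this reduction, which we prove for completeness.

Several of our other tools are also known.
Minimizing a randomly perturbed cost, and analyzing one coordinate at a time, is the method of Kalai and Vempala~\cite{KV05}.
Sellke~\cite{Sel20} used perturbed minimizers of a work function to chase convex bodies.
The additive term in inequality~\eqref{eq:density} below plays the role of the shift in primal-dual algorithms for task systems~\cite{BBN10}.
Our digits combine nets as in cover trees~\cite{BKL06} with the binary counter of Bentley and Saxe~\cite{BS80}.
Section~\ref{sec:requests} uses clusters with exponential radii~\cite{Bar96} and Gallager's codes~\cite{Gal63}.

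\section{Preliminaries}

We write $\mathbb{Z}_+$ for the non-negative integers and $[k]$ for $\{1,\dots,k\}$.
For finite sets, $S+S'$ denotes the symmetric difference, and sums of several sets are understood in the same way.

\subsection{Problem Settings}

An instance consists of a metric space $(X,d)$ and steps $t=1,\dots,T$.
In step $t$, finitely many requests (possibly none) arrive at points of $X$, and a non-decreasing \emph{delay function} $f_t\colon\mathbb{Z}_+\to[0,\infty]$ with $f_t(0)=0$ is revealed.
The algorithm then matches any number of disjoint pairs of pending requests, paying $d(x,y)$ for a pair located at $x$ and $y$.
Finally, it pays $f_t(k)$, where $k$ is the number of requests that are still pending.
Our algorithms use only the distances between requests that have already arrived.

The requirement that all requests be matched is expressed by setting $f_T(k)=\infty$ for $k>0$.
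Our upper bounds do not use this property.
They hold for every instance with a finite optimum, and thus for every prefix of an instance.
So they also cover the convention in which the steps never end and the delay of an unmatched request diverges.

Let $\ALG$ be the cost of an online algorithm and $\OPT$ the optimal offline cost.
A randomized algorithm is \emph{$\rho$-competitive} if $\E[\ALG]\le\rho\cdot\OPT$ for every instance that is fixed in advance.
We allow no additive constant.
The following lower bound is known.

\begin{theorem}[Gan et al.~\cite{GSU26}]\label{thm:known}
On every metric space with $n\ge2$ points, every randomized algorithm for MPMD-Size has a competitive ratio of $\Omega(n)$.
\end{theorem}

\subsection{Residues}

A \emph{residue} is a subset of $X$ of even size.
Its norm $\|S\|$ is the minimum cost of a perfect matching on $S$.
The union of perfect matchings on $S$ and on $S'$ contains edge-disjoint paths that pair up $S+S'$.
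Hence, $\|S+S'\|\le\|S\|+\|S'\|$.

Let $R_t$ be the set of points at which an odd number of requests have arrived by step $t$.
The \emph{residue of an algorithm} is the set of points at which it has matched an odd number of requests.
If this residue is $S$ after step $t$, then every point of $R_t+S$ holds a pending request.
This suggests the following relaxation.

\begin{definition}
The cost of a sequence of residues $S_0=\emptyset,S_1,\dots,S_T$ is
\[
\sum_{t=1}^T\|S_{t-1}+S_t\|+\sum_{t=1}^Tf_t\big(|R_t+S_t|\big).
\]
We call the first sum the \emph{movement cost} and the second the \emph{delay cost}.
\end{definition}

\begin{lemma}\label{lem:reduction}
A sequence of residues that is chosen online can be turned online into a solution of MPMD-Size of no greater cost.
\end{lemma}

\begin{proof}
We maintain a collection of strings.
Each end of a string is either attached to a request or lies free at a point of $X$.
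A new request creates a string of length $0$, with one end attached to the request and the other free at its location.
In step $t$, each edge $xy$ of a minimum-cost perfect matching on $S_{t-1}+S_t$ creates a string of length $d(x,y)$ with free ends at $x$ and $y$.
Whenever two free ends lie at the same point, we tie them together, and we discard closed loops.
Whenever both ends of a string are attached to requests, we match these requests and discard the string.

By the triangle inequality, a match costs at most the length of its string.
So all matches together cost at most the movement cost.
After step $t$, there is one free end at each point of $R_t+S_t$ and none elsewhere.
Every pending request is attached to its own string, whose other end is free.
Thus, at most $|R_t+S_t|$ requests are pending, and the claim follows because $f_t$ is non-decreasing.
\end{proof}

\section{Competitive Ratio in the Number of Points}\label{sec:points}

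This section establishes our main result, which is optimal on every metric space by Theorem~\ref{thm:known}.

\begin{theorem}\label{thm:main}
There exists a randomized online algorithm for MPMD-Size with a competitive ratio of $O(n)$, where $n$ is the number of distinct points at which requests arrive.
It needs no prior knowledge of the metric space or of $n$.
\end{theorem}

To see the idea, suppose that $d$ is the shortest-path metric of an unweighted graph.
The residue of an offline algorithm then changes by one edge at a time, and we can store these edges as in a binary counter.
The $j$th digit holds a sum of at most $2^j$ edges and changes only once per $2^j$ edges.
About $\log_2 n$ digits suffice, because cycles cancel.
We will see that an online algorithm can track a digit at a loss that is logarithmic in the number of its values.
For the $j$th digit, this logarithm is about $2^j\log(2n/2^j)$, and these numbers sum to $O(n)$.
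For a general metric space, we use separate binary counters at each distance scale, and the numbers of points that matter at the different scales again sum to $O(n)$.

We first define the scales.
Only requested points are considered, in the order of their first appearance.
Each point receives a \emph{rank} when it appears, and $X_a$ denotes the set of points of rank at least $a$, for $a\in\mathbb{Z}$.
The first point has rank $\infty$.
The rank of a later point $x$ is the least integer $a$ such that some earlier point of $X_{a+1}$ is within distance $2^{a+1}$ of $x$.
We fix one such point as the \emph{parent} of $x$.
By the minimality of the rank,
\begin{equation}\label{eq:separation}
d(x,y)>2^a\qquad\text{for all distinct }x,y\in X_a.
\end{equation}

An \emph{$a$-edge} is a set $\{x,y\}$ of two points of $X_a$ with $d(x,y)\le5\cdot2^a$.
It is \emph{present} once both points have appeared.
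A point becomes \emph{$a$-active} when it first belongs to a present $a$-edge.
For each $a$, we number the $a$-active points $1,2,\dots$ in the order in which they become active, breaking ties by a fixed rule.
For $b\ge1$, the \emph{class} $(a,b)$ opens when more than $2^{b-1}$ points are $a$-active.
An $a$-edge belongs to the class $(a,b)$ with the least $b$ such that both of its points have numbers in $[2^b]$.
This class is open whenever the edge is present.

\begin{definition}\label{def:digits}
Each class $(a,b)$ that ever opens has \emph{digits} $i=(a,b,j)$ for $j=0,1,\dots,b$.
\begin{itemize}
\item The \emph{alphabet} $A_i$ consists of the subsets of $[2^b]$ with at most $2^{j+1}$ elements. We identify each number with the corresponding $a$-active point, once that point exists.
\item The \emph{price} of the digit is $\kappa_i\coloneqq 2^{a+j}/(b-j+1)^2$.
\item A value in $A_i$ is \emph{legal} in step $t$ if it is empty, or if the class is open and the value is a sum of at most $2^j$ present $a$-edges.
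\end{itemize}
A \emph{word} is an element $z$ of $\prod_iA_i$.
It is legal if all of its entries are legal, and then it represents the residue $S(z)\coloneqq\sum_iz_i\subseteq X$.
\end{definition}

Let $\mathbf0$ be the word whose entries are all empty.
For words $y$ and $z$, define
\[
D(y,z)\coloneqq\sum_{i:\,y_i\ne z_i}\kappa_i,
\qquad
c_t(z)\coloneqq\begin{cases}
f_t\big(|R_t+S(z)|\big)&\text{if $z$ is legal in step $t$},\\
\infty&\text{otherwise}.
\end{cases}
\]
The algorithm uses the following variables.

\begin{definition}\label{def:variables}
For each word $z$, we define $W_t(z)$ and $\xi(z)$ as follows.
\begin{itemize}
\item $W_t(z)$ is the least cost of serving the first $t$ steps and then moving to $z$. That is, $W_0(z)\coloneqq D(\mathbf0,z)$ and
\begin{equation}\label{eq:work}
W_t(z)\coloneqq\min_y\big\{W_{t-1}(y)+c_t(y)+D(y,z)\big\}.
\end{equation}
\item $\xi(z)\coloneqq\sum_i\xi_i(z_i)$. Here, the variables $\xi_i(v)$, for all digits $i$ and all $v\in A_i$, are independent. Each takes values in $[0,\kappa_i/2]$ with density
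\[
g_i(x)\coloneqq\frac{|A_i|+1}{|A_i|}\,\lambda_ie^{-\lambda_ix},
\qquad\text{where }\lambda_i\coloneqq\frac{2\ln(|A_i|+1)}{\kappa_i}.
\]
\end{itemize}
\end{definition}

In step $t$, the algorithm moves to the word $z^t$ that minimizes $W_t(z)-\xi(z)$, which is almost surely unique.
Algorithm~\ref{alg:main} gives the procedure.
Although the definitions refer to all digits that ever open, Lemma~\ref{lem:delay} will show that $z^t$ is legal, so it is empty in the digits that are not yet open.
On such words, the unopened digits add the same constant to $\xi$.
They do not affect $W_t$ either, since only legal words have finite cost.
Thus, $z^t$ can be computed online.

\begin{algorithm}[t]
\caption{The $O(n)$-competitive algorithm}\label{alg:main}
\For{$t=1,2,\dots$}{
Receive the new requests and $f_t$, and update the ranks, edges, and classes\;
Draw $\xi_i(v)$ for each newly opened digit $i$ and each $v\in A_i$\;
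Let $z^t$ minimize $W_t(z)-\xi(z)$ over the words that are empty in all unopened digits\;
Set $S_t\gets S(z^t)$, and match requests as in Lemma~\ref{lem:reduction}\;
}
\end{algorithm}

The analysis has two parts.
The first three lemmas show that there are few digits and that they can follow an optimal solution cheaply.
The last two bound the cost of the algorithm.
We begin with the total size of the classes.

\begin{lemma}\label{lem:count}
The sum of $2^b$ over all classes $(a,b)$ that ever open is at most $32n$.
\end{lemma}

\begin{proof}
Let $n_a$ be the final number of $a$-active points.
An open class satisfies $2^b<2n_a$, so the classes at scale $a$ contribute at most $4n_a$.

For each $a$-active point $x\in X_{a+4}$, choose an $a$-edge $\{x,y\}$.
By~\eqref{eq:separation}, distinct points of $X_{a+4}$ are more than $16\cdot2^a$ apart.
Hence $y\in X_a\setminus X_{a+4}$, and no two points $x$ choose the same $y$.
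The other $a$-active points lie in $X_a\setminus X_{a+4}$ themselves.
Therefore, $n_a\le2|X_a\setminus X_{a+4}|$.
Each point belongs to $X_a\setminus X_{a+4}$ for at most four values of $a$, so $\sum_an_a\le8n$.
\end{proof}

Next, we express an arbitrary match by edges.

\begin{lemma}\label{lem:route}
Let $x\ne y$ be points that have appeared.
Then $\{x,y\}=e_1+\dots+e_q$, where each $e_p$ is a present $a_p$-edge and $\sum_p2^{a_p}\le6\,d(x,y)$.
\end{lemma}

\begin{proof}
Choose $a$ with $2^{a-1}<d(x,y)\le2^a$.
Starting from $x$, follow parents until the first point $x'\in X_a$ is reached.
A step from a point of rank $a'<a$ is an $a'$-edge of length at most $2^{a'+1}$, and the ranks strictly increase along the way.
Thus, the numbers $2^{a'}$ sum to less than $2^a$, and $d(x,x')<2^{a+1}$.
In the same way, we go from $y$ to a point $y'\in X_a$.
Since $d(x',y')<5\cdot2^a$, either $x'=y'$ or $\{x',y'\}$ is an $a$-edge.
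These edges form a walk from $x$ to $y$, and $\sum_p2^{a_p}\le3\cdot2^a<6\,d(x,y)$.
\end{proof}

Let $Q\coloneqq\min_zW_T(z)$.
This is the minimum of $\sum_t\big(D(y^{t-1},y^t)+c_t(y^t)\big)$ over all sequences of words with $y^0=\mathbf0$.

\begin{lemma}\label{lem:offline}
We have $Q\le12\,\OPT$.
\end{lemma}

\begin{proof}
Fix an optimal solution.
Whenever it matches requests at distinct points $x$ and $y$, we decompose $\{x,y\}$ by Lemma~\ref{lem:route} and insert the edges into their classes one at a time.
To insert the $s$th edge into the class $(a,b)$, take the largest $j\le b$ such that $2^j$ divides $s$.
Add the new edge and the contents of the digits $0,\dots,j-1$ of this class to its digit $j$, and then empty the digits $0,\dots,j-1$.
Let $y^t$ be the word after all insertions of step $t$.

We check that $y^t$ is legal.
By induction on $s$, a digit $j<b$ is a sum of $2^j$ inserted edges if the bit of weight $2^j$ in $s$ is $1$, and it is empty otherwise.
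The digit $b$ is a sum of inserted edges on the vertex set $[2^b]$.
Deleting two copies of an edge, or a cycle, does not change this sum.
So it is the sum of a forest, which has fewer than $2^b$ edges.

By construction, $S(y^t)$ is the residue of the optimal solution.
Hence, $c_t(y^t)$ is at most the delay that this solution pays in step $t$.
During $s$ insertions into the class $(a,b)$, its digit $j$ changes at most $s/2^j$ times.
The total price of these changes is at most
\[
\sum_{j=0}^b\frac{s}{2^j}\cdot\frac{2^{a+j}}{(b-j+1)^2}\le2s\cdot2^a.
\]
By Lemma~\ref{lem:route}, $\sum_tD(y^{t-1},y^t)$ is therefore at most $12$ times the total distance paid by the optimal solution.
\end{proof}

In particular, all values $W_t(z)$ are finite.
By~\eqref{eq:work}, we have $|W_t(y)-W_t(z)|\le D(y,z)$, and hence $W_t\ge W_{t-1}$.
An optimal sequence of words can return to $\mathbf0$ at an extra cost of at most $Q$ and then move to any word.
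This gives
\begin{equation}\label{eq:growth}
W_0(z)\le W_1(z)\le\dots\le W_T(z)\le W_0(z)+2Q\qquad\text{for every word }z.
\end{equation}
Let $V_t\coloneqq\min_z\big(W_t(z)-\xi(z)\big)$.
By~\eqref{eq:growth}, we have $V_T-V_0\le2Q$ for every outcome of $\xi$.
We now show that the growth of $V_t$ pays for the delay.

\begin{lemma}\label{lem:delay}
We have $z^0=\mathbf0$ and $\sum_{t=1}^Tc_t(z^t)\le2Q$.
In particular, $z^t$ is legal in step $t$.
\end{lemma}

\begin{proof}
Since $\xi_i$ takes values in $[0,\kappa_i/2]$, we have $|\xi(y)-\xi(z)|\le D(y,z)/2$ for all words.
This gives $z^0=\mathbf0$.
For $t\ge1$, let $y$ attain the minimum in~\eqref{eq:work} for $z=z^t$.
Then $W_t(y)\le W_{t-1}(y)+c_t(y)=W_t(z^t)-D(y,z^t)$, and so
\[
W_t(y)-\xi(y)\le W_t(z^t)-\xi(z^t)-D(y,z^t)/2.
\]
The minimality of $z^t$ forces $y=z^t$.
Consequently,
\[
V_t=W_{t-1}(z^t)+c_t(z^t)-\xi(z^t)\ge V_{t-1}+c_t(z^t).
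\]
Summing over $t$ proves the lemma.
\end{proof}

The next lemma contains the counter argument.
It bounds the changes of one digit regardless of how the other digits move.

\begin{lemma}\label{lem:changes}
For each digit $i$, the expected number of steps $t$ with $z^t_i\ne z^{t-1}_i$ is at most $4\lambda_iQ$.
\end{lemma}

\begin{proof}
Extend $g_i$ by zero outside $[0,\kappa_i/2]$.
For every real $x$, we have
\begin{equation}\label{eq:density}
g_i(x)\le\lambda_i\Big(\Pr[\xi_i(v)>x]+\frac1{|A_i|}\Big).
\end{equation}
Indeed, equality holds on $[0,\kappa_i/2]$ by direct integration, because $e^{-\lambda_i\kappa_i/2}=1/(|A_i|+1)$.

Condition on the random variables of all other digits.
For $v\in A_i$, define the counter
\[
U_t(v)\coloneqq\min_{z:\,z_i=v}\Big(W_t(z)-\sum_{i'\ne i}\xi_{i'}(z_{i'})\Big).
\]
The counters do not depend on $\xi_i$.
By~\eqref{eq:growth}, each counter is non-decreasing in $t$ and rises by at most $2Q$ in total.
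The minimum of $U_t(v)-\xi_i(v)$ over $v$ equals $V_t$ and is attained at $v=z_i^t$.

We pass from $U_{t-1}$ to $U_t$ by raising the counters one at a time, in a fixed order.
Almost surely, every intermediate vector $U$ has a unique minimizer of $U-\xi_i$.
It suffices to count the raises that change this minimizer.
Consider a raise of $U(v)$ by $\Delta$.
Condition also on $\xi_i(v')$ for all $v'\ne v$, and set
\[
\theta\coloneqq U(v)-\min_{v'\ne v}\big(U(v')-\xi_i(v')\big),
\]
where $U$ is the vector before the raise.
Up to an event of probability zero, the minimizer changes exactly when $\theta<\xi_i(v)<\theta+\Delta$.
The minimum rises by $Y\coloneqq\min\{\Delta,\max\{0,\xi_i(v)-\theta\}\}$, and $\E[Y]=\int_\theta^{\theta+\Delta}\Pr[\xi_i(v)>x]\,dx$.
By~\eqref{eq:density}, the probability of a change is
\[
\int_\theta^{\theta+\Delta}g_i(x)\,dx\le\lambda_i\Big(\E[Y]+\frac{\Delta}{|A_i|}\Big).
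\]
Now take expectations and sum over all raises in all steps.
The values $Y$ sum to $V_T-V_0\le2Q$.
The values $\Delta/|A_i|$ sum to the average rise of a counter, which is also at most $2Q$.
\end{proof}

We can now add up the contributions of the digits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, it is enough to bound the cost of the residues $S(z^t)$.
Their delay cost is at most $2Q$ by Lemma~\ref{lem:delay}.

For the movement cost, consider a digit $i=(a,b,j)$ and put $h\coloneqq b-j$.
Give a subset of $[2^b]$ of size $s$ the weight $2^{-hs}$.
The total weight is $(1+2^{-h})^{2^b}\le e^{2^j}$, and each member of $A_i$ has weight at least $2^{-h2^{j+1}}$.
Hence,
\[
\ln(|A_i|+1)\le\ln2+2^j+h2^{j+1}\ln2\le2^{j+1}(h+1).
\]
A legal value of the digit has norm at most $5\cdot2^{a+j}$.
By the triangle inequality, one change of the digit adds at most $10\cdot2^{a+j}$ to the movement cost.
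By Lemma~\ref{lem:changes}, its expected total contribution is at most
\[
10\cdot2^{a+j}\cdot\frac{8\ln(|A_i|+1)}{\kappa_i}\cdot Q
\le160\cdot2^b\cdot\frac{(h+1)^3}{2^h}\cdot Q.
\]
Since $\sum_{h\ge0}(h+1)^3/2^h$ converges, the class $(a,b)$ contributes $O(2^bQ)$.
By Lemma~\ref{lem:count}, the expected movement cost is $O(nQ)$.
Lemma~\ref{lem:offline} now gives $\E[\ALG]=O(n)\cdot\OPT$.
\end{proof}

\section{Competitive Ratio in the Number of Requests}\label{sec:requests}

Since at most $m$ points receive a request, Theorem~\ref{thm:main} gives a ratio of $O(m)$.
In this section, we show that the optimal dependence on $m$ is smaller than linear but still polynomial.

\subsection{Upper Bound}

\begin{theorem}\label{thm:upper_m}
There exists a randomized online algorithm for MPMD-Size with a competitive ratio of $O(\sqrt m\log^{3/2}m)$ on instances with $m\ge2$ requests.
It needs no prior knowledge of the metric space or of $m$.
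\end{theorem}

With few requests, we can afford to move every request to the center of a small cluster.
An optimal solution then has few pairs that join different clusters, and the algorithm only has to guess these pairs.
We first assume that bounds on $m$ and $\OPT$ are given.

\begin{lemma}\label{lem:guess}
Given an integer $M\ge2$ and a real $B>0$, one can choose residues online at an expected cost of $O(B\sqrt M\log^{3/2}M)$ on every instance with $m\le M$ and $\OPT\le B$.
\end{lemma}

\begin{proof}
Set $L\coloneqq\ln(4M)$, $w\coloneqq B\sqrt{L/M}$, and $K\coloneqq\lfloor4B/w\rfloor$.
We describe a \emph{trial}, which may fail.

The trial draws $M$ independent exponential radii with mean $w$, and it fails at once if one of them exceeds $wL$.
Number the requests in order of arrival, and let $x_i$ be the location of request $i$.
The request is assigned to the first existing center whose ball contains $x_i$.
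If there is none, then $x_i$ becomes a new center, receives the next unused radius, and takes the request.
Let $p_i$ be the center of request $i$.

A \emph{candidate} is a set $F$ of at most $K$ pairs from $[M]$, so there are at most $M^{2K}$ candidates.
Let $F_t$ consist of the pairs of $F$ whose requests have both arrived by step $t$.
The candidate proposes the residue
\[
S_t(F)\coloneqq\sum_{i\text{ arrived by step }t}\big(\{x_i\}+\{p_i\}\big)+\sum_{\{i,j\}\in F_t}\big(\{p_i\}+\{p_j\}\big).
\]
It is \emph{alive} in step $t$ if
\[
\sum_{\{i,j\}\in F_t}d(p_i,p_j)\le9BL
\qquad\text{and}\qquad
\sum_{\tau\le t}f_\tau\big(|R_\tau+S_\tau(F)|\big)\le B.
\]
The trial orders the candidates uniformly at random.
In each step, it plays the residue of the first candidate that is alive, and it fails if there is none.

We first bound the cost of a trial, including a final return to $\emptyset$.
Fix the radii and list the candidates by non-increasing lifetime.
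The $\ell$th one is followed only if it precedes the first $\ell-1$ in the random order, which has probability $1/\ell$.
So the expected number of followed candidates is at most $1+2K\ln M$.
Each of them causes a delay cost of at most $B$, and a movement cost of at most $18BL$ for adding and later removing its pairs.
The first sum in $S_t(F)$ is common to all candidates and causes a movement cost of at most $2MwL$.
The expected cost of a trial is thus
\[
O\big(MwL+(1+KL)BL\big)=O\big(B\sqrt M\,L^{3/2}\big).
\]

Next, we bound the probability of failure.
The same clusters arise if we repeatedly make the first unassigned request a center and assign to it all unassigned requests in its ball.
Consider the first ball that takes one of two fixed requests $i$ and $j$.
Since the exponential distribution is memoryless, it misses the other with probability at most $d(x_i,x_j)/w$.
Fix an optimal solution, and let $F^*$ be the set of its pairs that have different centers.
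Then $\E[|F^*|]\le B/w$, and so $\Pr[|F^*|>K]\le1/4$.
Some radius exceeds $wL$ with probability at most $Me^{-L}=1/4$.

Suppose that neither event occurs.
Then $F^*$ is a candidate, and $\sum_{\{i,j\}\in F^*}d(p_i,p_j)\le B+2wLK\le9BL$.
Moreover, $R_t+S_t(F^*)$ is the sum of $\{p_i\}$ over the arrived requests $i$ that have no arrived partner in the optimal solution.
All of these requests are pending in that solution, so the delay of $F^*$ is at most $B$.
Thus, $F^*$ stays alive, and a trial fails with probability at most $1/2$.

When a trial fails in step $t$, we simulate fresh independent trials from the beginning until one survives step $t$, and we move to its residue.
By the triangle inequality, the total cost is at most the sum of the costs of the trials that are started.
The $\ell$th trial is started with probability at most $2^{1-\ell}$, independently of its own cost.
So the expected total is at most twice the expected cost of one trial.
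\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper_m}]
Let $\OPT_t$ be the optimum of the first $t$ steps.
It is non-decreasing and can be computed online.
While $\OPT_t=0$, an optimal solution matches only requests at the same point, so the residue $\emptyset$ has no cost and we play it.

Afterwards, let $B$ be the least integer power of two that is at least $\OPT_t$.
Let $M\ge2$ be the least power of two that is at least the number of requests so far.
A new phase starts whenever $(M,B)$ changes.
In each phase, we simulate the algorithm of Lemma~\ref{lem:guess} from the beginning and follow its residues.
Including the moves from and back to $\emptyset$, a phase costs at most twice as much as its simulation.
The phases depend only on the instance, and $B\sqrt M$ grows by a factor of at least $\sqrt2$ from one phase to the next.
In the last phase, $B\le2\,\OPT$ and $M\le2m$.
The theorem follows by summing a geometric series and applying Lemma~\ref{lem:reduction}.
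\end{proof}

\subsection{Lower Bound}

We show that a ratio of $\Omega(n)$ can be forced with only $O(n^3)$ requests.

\begin{theorem}\label{thm:lower_m}
Let $n$ be a sufficiently large multiple of $64$.
On the uniform metric with $n$ points, every randomized algorithm for MPMD-Size has a competitive ratio of $\Omega(n)$ on instances with at most $n^3+3n$ requests.
In particular, its ratio on instances with at most $m$ requests is $\Omega(m^{1/3})$ for a suitable $n$.
\end{theorem}

The adversary hides one residue and reveals its coordinates in successive rounds.
The residues that agree with the revealed information have no delay cost, but they are far from each other.
In each round, the online algorithm must either move to one of them or pay for many tests.
To keep them far apart, we use low-density parity-check codes with column weight $3$ and row weight $64$.

\begin{theorem}[Gallager~\cite{Gal63}]\label{thm:gallager}
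There is a constant $\delta>0$ with the following property.
For every sufficiently large multiple $n$ of $64$, there are three partitions of $[n]$ into blocks of size $64$ such that every nonempty set that meets each block in an even number of elements has size at least $\delta n$.
\end{theorem}

Let $X=[n]$, with all distances equal to $1$, and identify subsets of $X$ with vectors in $\{0,1\}^n$.
Fix three partitions as in Theorem~\ref{thm:gallager}.
For $r\in[n]$, the \emph{partitions of round $r$} are these three and a fourth one.
The fourth consists of the singletons $\{1\},\dots,\{r\}$ and, if $r<n$, the block $\{r+1,\dots,n\}$.

We draw a residue $Z$ uniformly at random and construct the instance as follows.
\begin{description}
\item[Start] Two requests arrive at every point, and the delay function is zero.
\item[Rounds] Each round $r=1,\dots,n$ consists of $n$ steps, called \emph{tests}.
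In a test, we pick one of the four partitions of round $r$ uniformly at random.
We form a set $R$ by including each of its blocks independently with probability $1/2$.
At most $n$ requests arrive so that $R_t=R$.
The delay function is $f_t(k)=1$ for $k>|R+Z|$ and $f_t(k)=0$ otherwise.
\item[End] At most $n$ requests arrive so that $R_T=Z$, and all requests must be matched.
\end{description}
The number of requests is even and at most $n^3+3n$.

\begin{lemma}\label{lem:lower_opt}
Every instance of this form satisfies $\OPT\le n/2$.
\end{lemma}

\begin{proof}
In the first step, pair up the points of $Z$ and match one request from each point accordingly.
This costs $|Z|/2$.
Apart from this, match two pending requests whenever they are at the same point.
Exactly $|R_t+Z|$ requests are then pending after step $t$.
So no delay is paid, and no request remains at the end.
\end{proof}

Let $I_r$ consist of the bits $Z_1,\dots,Z_r$ and the numbers $|Z\cap J|$ for all blocks $J$ of the three fixed partitions.
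These data also determine $|Z\cap J|$ for the blocks of the fourth partition.
Hence, the instance up to the end of round $r$ depends on $Z$ only through $I_r$.

Let $\mathcal C_r$ be the set of residues $S$ with $|S\cap J|=|Z\cap J|$ for all blocks $J$ of the partitions of round $r$.
This set is also determined by $I_r$.
Fix an online algorithm.
We call round $r$ \emph{lost} if the residue of the algorithm lies outside $\mathcal C_r$ just before each of the $n$ tests of that round.

\begin{lemma}\label{lem:lost}
The expected number of lost rounds is at most $(16/n)\,\E[\ALG]$.
\end{lemma}

\begin{proof}
Condition on $Z$ and on everything that happens before a test of round $r$.
Suppose that the residue $S$ of the algorithm is not in $\mathcal C_r$.
With probability at least $1/4$, the chosen partition has a block $J$ with $|S\cap J|\ne|Z\cap J|$.
Given the partition,
\[
|R+S|-|R+Z|=\sum_J\varepsilon_J\big(|S\cap J|-|Z\cap J|\big),
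\]
where $\varepsilon_J=-1$ if $J\subseteq R$ and $\varepsilon_J=1$ otherwise.
If some coefficient is nonzero, this sum is nonzero with probability at least $1/2$.
By symmetry, it is then positive with probability at least $1/4$.
When it is positive, the algorithm either changes its residue or pays the delay, and either choice costs at least $1$.
So each test that starts outside $\mathcal C_r$ costs at least $1/16$ in expectation, and a lost round has $n$ such tests.
\end{proof}

If round $r$ is not lost, let $S^r$ be the first residue in $\mathcal C_r$ that the algorithm holds just before a test of that round.
We call $r<n$ a \emph{jump} if $S^r$ and $S^{r+1}$ are both defined and are different.

\begin{lemma}\label{lem:jumps}
The number of jumps is at most $2\,\ALG/(\delta n)$.
\end{lemma}

\begin{proof}
For a jump $r$, the sets $S^r$ and $S^{r+1}$ have the same number of elements in each block of the three fixed partitions.
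So $S^r+S^{r+1}$ is nonempty and meets each of these blocks evenly.
By Theorem~\ref{thm:gallager}, it has at least $\delta n$ elements.
A match that changes the residue costs $1$ and changes two coordinates.
Hence, the algorithm pays at least $\delta n/2$ between holding $S^r$ and holding $S^{r+1}$.
These periods are disjoint for different jumps.
\end{proof}

It remains to show that there are many lost rounds or many jumps.

\begin{proof}[Proof of Theorem~\ref{thm:lower_m}]
For $r<n$, we guess the bit $Z_{r+1}$ as follows.
If $S^r$ is defined, the guess is its coordinate $r+1$, and otherwise the guess is $0$.
The guess is a function of $I_r$ and of random choices that are independent of $Z$.
Let $q_r$ be the probability that it is wrong, and let $H_2$ be the binary entropy function.
By Fano's inequality and the chain rule for the entropy $H$,
\[
\sum_{r=1}^{n-1}H_2(q_r)
\ge\sum_{r=1}^{n-1}H(Z_{r+1}\mid I_r)
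=H(Z\mid I_1)
\ge n-2-\frac{3n}{64}\log_265\ge\frac n2.
\]
Since $H_2$ is concave and is less than $1/2$ on $[0,1/10]$, we obtain $\sum_rq_r\ge(n-1)/10$.

If $S^{r+1}$ is defined, then its coordinate $r+1$ equals $Z_{r+1}$.
A wrong guess therefore means that round $r$ is lost, round $r+1$ is lost, or $r$ is a jump.
By Lemmas~\ref{lem:lost} and~\ref{lem:jumps},
\[
\frac{n-1}{10}\le\Big(\frac{32}{n}+\frac{2}{\delta n}\Big)\E[\ALG].
\]
Thus, $\E[\ALG]=\Omega(n^2)$.
The instance was drawn independently of the algorithm, so some fixed instance forces an expected cost of $\Omega(n^2)$.
Its optimum is at most $n/2$ by Lemma~\ref{lem:lower_opt}, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKPZ26}
Sara Ahmadian, Shuchi Chawla, Ravi Kumar, Manish Purohit, and Shirley Zhang.
A general framework for matching with delays.
\emph{arXiv:2610.21285}, 2026.

\bibitem{AAC17}
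Itai Ashlagi, Yossi Azar, Moses Charikar, Ashish Chiplunkar, Ofir Geri, Haim Kaplan, Rahul Makhijani, Yuyi Wang, and Roger Wattenhofer.
Min-cost bipartite perfect matching with delays.
In \emph{Proceedings of APPROX/RANDOM}, pages 1:1--1:20, 2017.

\bibitem{ACK17}
Yossi Azar, Ashish Chiplunkar, and Haim Kaplan.
Polylogarithmic bounds on the competitiveness of min-cost perfect matching with delays.
In \emph{Proceedings of SODA}, pages 1051--1061, 2017.

\bibitem{AGLSU26}
Yossi Azar, Junhao Gan, Shahar Lewkowicz, Xiao Sun, and Seeun William Umboh.
Noncrossing is all you need: Beyond identical delay functions in online matching with delays on general metrics.
\emph{arXiv:2611.05769}, 2026.

\bibitem{ARV21}
Yossi Azar, Runtian Ren, and Danny Vainstein.
The min-cost matching with concave delays problem.
In \emph{Proceedings of SODA}, pages 301--320, 2021.

\bibitem{BBN10}
Nikhil Bansal, Niv Buchbinder, and Joseph Naor.
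Metrical task systems and the $k$-server problem on HSTs.
In \emph{Proceedings of ICALP}, 2010.

\bibitem{Bar96}
Yair Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{Proceedings of FOCS}, pages 184--193, 1996.

\bibitem{BS80}
Jon L. Bentley and James B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms}, 1(4):301--358, 1980.

\bibitem{BKL06}
Alina Beygelzimer, Sham Kakade, and John Langford.
Cover trees for nearest neighbor.
In \emph{Proceedings of ICML}, pages 97--104, 2006.

\bibitem{BLS92}
Allan Borodin, Nathan Linial, and Michael E. Saks.
An optimal on-line algorithm for metrical task system.
\emph{J. ACM}, 39(4):745--763, 1992.

\bibitem{BCR23}
S\'ebastien Bubeck, Christian Coester, and Yuval Rabani.
The randomized $k$-server conjecture is false!
In \emph{Proceedings of STOC}, 2023.

\bibitem{BCLL21}
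S\'ebastien Bubeck, Michael B. Cohen, James R. Lee, and Yin Tat Lee.
Metrical task systems on trees via mirror descent and unfair gluing.
\emph{SIAM J. Comput.}, 50(3):909--923, 2021.

\bibitem{DU23}
Lindsey Deryckere and Seeun William Umboh.
Online matching with set and concave delays.
In \emph{Proceedings of APPROX/RANDOM}, pages 17:1--17:17, 2023.

\bibitem{DW26}
Marc Dufay and Roger Wattenhofer.
A deterministic polylogarithmic competitive algorithm for matching with delays.
In \emph{Proceedings of SODA}, 2026.

\bibitem{EKW16}
Yuval Emek, Shay Kutten, and Roger Wattenhofer.
Online matching: Haste makes waste!
In \emph{Proceedings of STOC}, pages 333--344, 2016.

\bibitem{Gal63}
Robert G. Gallager.
\emph{Low-Density Parity-Check Codes}, Chapter 2.
MIT Press, 1963.

\bibitem{GSU26}
Junhao Gan, Xiao Sun, and Seeun William Umboh.
Online matching with size-based and convex delays.
\emph{arXiv:2607.00536}, 2026.

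\bibitem{KV05}
Adam Kalai and Santosh Vempala.
Efficient algorithms for online decision problems.
\emph{J. Comput. Syst. Sci.}, 71(3):291--307, 2005.

\bibitem{KN24}
Yasushi Kawase and Tomohiro Nakayoshi.
Online matching with delays and size-based costs.
\emph{arXiv:2408.08658}, 2024.

\bibitem{Kuo26}
Tung-Wei Kuo.
A deterministic $O(\log m)$-competitive algorithm for online minimum cost bipartite matching with delays.
\emph{arXiv:2611.01553}, 2026.

\bibitem{LPWW18}
Xingwu Liu, Zhida Pan, Yuyi Wang, and Roger Wattenhofer.
Impatient online matching.
In \emph{Proceedings of ISAAC}, pages 62:1--62:12, 2018.

\bibitem{Sel20}
Mark Sellke.
Chasing convex bodies optimally.
In \emph{Proceedings of SODA}, 2020.

\end{thebibliography}

\end{document}
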